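\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Wb}{\bar W}
\newcommand{\Qb}{\bar Q}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\DD}{\mathsf{D}_0}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Infinite loans in bond markets:\\ A sharp criterion for super-replication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Taflin constructed a bond market, driven by a cylindrical Brownian motion, in which generalized hedging portfolios of smooth claims involve an infinite loan. We show that this happens for every initial curve and every volatility operator in his class, and that the bank position of approximating portfolios can converge to any predictable process. We then determine when a small premium allows the seller to avoid such a loan. Under a moment condition on the loan, the super-replication price of a claim driven by one factor is either its expectation or its essential supremum, according to an explicit integral test. For square integrable portfolios the test is a logarithmic moment condition on the spectrum of the volatility operator. We also compute the price of European claims on finitely many factors, and we show that the second alternative is generic, even with stochastic volatility.
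\end{abstract}

\noindent\textit{AMS classification.} 60H05, 60G44, 91G20, 91G30.\\
\textit{Keywords.} Bond markets, generalized portfolios, super-replication, portfolio constraints.

\section{Introduction}

This article is concerned with Zero-Coupon Bond markets that are driven by infinitely many Brownian motions and have a single equivalent martingale measure $Q$. Uniqueness of $Q$ does not make a bond market complete. This was found in \cite{BDKR} for models with infinitely many jump marks. For a cylindrical Brownian motion it was proved in \cite{T05}, and for bounded claims in general Heath--Jarrow--Morton models in \cite{BJZ}. Completeness is recovered with the generalized portfolios of De Donno and Pratelli \cite{DP}, which are limits of portfolios of finitely many bonds. Super-replication by such limits obeys the usual duality (see Theorem 3.1 of \cite{DP}, and \cite{DGP,Kar}). Approximate hedging in the mean square sense is studied in \cite{Ham,AK}.

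Taflin (Theorem 3.2 of \cite{T11}) showed what this completeness can cost. He constructed one market in which a bounded smooth claim, and the optimal wealth for every admissible utility function, are hedged by generalized portfolios whose risky part has price $+\infty$ at all times. He also showed that the initial bank position of approximating portfolios can be given any limit in $[-\infty,\infty]$, and he proposed to study hedging as a problem of super-replication under constraints. His theorem concerns exact replication, so it leaves open the following question:

\begin{quote}
\textit{Can a seller who is paid slightly more than $E_Q[X]$ cover the claim $X$ almost surely with a loan of reasonable size?}
\end{quote}

We extend Taflin's theorem to all volatility operators of his class, and we answer the question by a necessary and sufficient condition.
\begin{itemize}
\item[(a)] For every initial curve and every volatility operator, some bounded smooth claim has a generalized hedging portfolio with a nonnegative risky part of infinite price. The bank position of approximating portfolios can converge to any predictable process, but their total short position always tends to infinity. Moreover, no portfolio whose short position satisfies a prescribed moment condition dominates the claim for less than its supremum (Theorem \ref{th1}).
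\item[(b)] Let $d_u(L)$ be the distance from a factor $u\in\ell^2$ to the volatilities of bond portfolios of gross value at most $L$. Require the total short position to have a finite moment of order $q\in\,]0,2]$. Then the super-replication price of a claim driven by $u$ is its expectation if
\[
\int_1^\infty d_u(L)^2\,\frac{dL}{L}<\infty,
\]
and its essential supremum otherwise. There is a similar test for every moment condition, and a price formula for European claims on finitely many factors (Theorem \ref{th2}).
\item[(c)] The second alternative holds for a generic factor, whatever the moment condition. For European claims this remains true with an arbitrary stochastic volatility (Theorem \ref{th3}).
\end{itemize}
In particular, in the market of \cite{T11} no admissible portfolio dominates the optimal wealth, whatever its initial value.

Several ideas are taken from earlier work. Bounding a constrained price from below by a change of drift goes back to \cite{CK}. The replacement of a pay-off by a larger one, known as face-lifting, appears in \cite{BCS}, and trivial super-replication prices appear in \cite{CPT}. Those papers have finitely many assets and pointwise constraints. Vectors that escape the range of a compact operator are used in \cite{T05,BJZ}, and our infinite portfolio is a sum of distant bumps, as in \cite{T11}. To our knowledge the integral test and its two proofs, sufficiency and necessity, are new. We do not obtain an exact criterion for stochastic volatility, nor a price formula for general path-dependent claims on several factors.

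\section{Set-up and market model}

We use the model of \cite{ET,T11}. Let $H^n=H^n([0,\infty[)$ be the Sobolev spaces and $H=H^1$. The duality between $H'$ and $H$ is written $\pair{\cdot}{\cdot}$, and $(\cdot,\cdot)$ is the scalar product of $\ell^2$. We write $\mathcal L_t$ for left translation by $t$ and $\partial$ for its generator. The time interval is $[0,T]$, and the filtration $(\FF_t)$ is generated by an $\ell^2$-cylindrical Brownian motion $W$ under $P$.

A market is given by three objects:
\begin{itemize}
\item an initial curve $p_0\in H^2$, strictly positive, with $p_0(0)=1$;
\item an injective Hilbert--Schmidt operator $\sigma:\ell^2\to H^2$, whose components $\sigma^i$ are smooth, have compact support and span a dense subspace of $\{f\in H: f(0)=0\}$;
\item a market price of risk $\gamma\in\ell^2$.
\end{itemize}
Put $v(x)=(\sigma^i(x))_{i\ge1}$, so that $(\sigma y)(x)=(v(x),y)$. The $\ell^2$-valued function $v$ is continuous and vanishes at $0$ and at infinity.

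The process $\Wb_t=W_t+\gamma t$ is a cylindrical Brownian motion under the measure $Q$ given by $dQ/dP=\exp(-(\gamma,\Wb_T)+\|\gamma\|^2T/2)$. From now on $E$ denotes expectation under $Q$. We put $\Qb=dt\otimes Q$, $\DD=\bigcap_{q<\infty}L^q(Q)$ and $\Wb^u=(u,\Wb)$. The discounted price $p_t(x)$ of the bond with time to maturity $x$ solves $dp_t=\partial p_t\,dt+p_t\sigma\,d\Wb_t$, that is,
\begin{equation}\label{price}
p_t=(\mathcal L_tp_0)\exp\Bigl(\int_0^t\mathcal L_{t-s}\sigma\,d\Wb_s-\frac12\int_0^t\mathcal L_s\|v\|^2\,ds\Bigr).
\end{equation}
The maturity $x=0$ represents the bank account. All values and claims are discounted.

A \textit{standard portfolio} is a progressively measurable $H'$-valued process $\theta$. Its value is $V_t=\pair{\theta_t}{p_t}$, and its \textit{exposure} $\xi_t\in\ell^2$ is defined by $(\xi_t,y)=\pair{\theta_t}{p_t\sigma y}$. It is self-financed if
\begin{equation}\label{sf}
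V_t=V_0+\int_0^t(\xi_s,d\Wb_s).
\end{equation}
The admissible class $\PP$ of \cite{ET,T11} is defined by $E_P\int_0^T(\|\theta_t\|_{H'}^2+\|\xi_t\|^2)\,dt<\infty$. We set
\[
\pi_\PP(X)=\inf\{V_0:\ \theta\in\PP\text{ is self-financed and }V_T\ge X\},\qquad\inf\emptyset=+\infty .
\]

To speak of loans we use measures. A \textit{strategy} is a weakly predictable process $\varrho$ of finite signed measures on $[0,\infty[$, where $\varrho_t(dx)=p_t(x)\theta_t(dx)$ is the amount invested in the maturities $dx$. Its value, exposure and \textit{total loan} are
\[
V_t=\varrho_t([0,\infty[),\qquad \xi_t=\int v\,d\varrho_t,\qquad\Lambda_t=\varrho_t^-([0,\infty[).
\]
We require that \eqref{sf} holds and that $V$ is bounded below, so $V$ is a $Q$-supermartingale. The total loan counts the bank loan together with the short positions in bonds, and the total variation of $\varrho_t$ is $V_t+2\Lambda_t$.

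A \textit{gauge} is an increasing homeomorphism $\Phi:[0,\infty[\,\to[1,\infty[$. It is \textit{moderate} if $\Phi(aL)\le a^2\Phi(L)$ for all $a\ge1$ and $L\ge0$. Examples of moderate gauges are $1+L^q$ with $0<q\le2$, and $1+\log(1+L)$. We set
\[
\pi_\Phi(X)=\inf\Bigl\{V_0:\ \varrho\text{ is a strategy},\ V_T\ge X,\ E\int_0^T\Phi(c\Lambda_t)\,dt<\infty\text{ for some }c>0\Bigr\}.
\]

A \textit{simple integrand} is a finite sum $\sum_ih^i\delta_{x_i}$ with bounded predictable coefficients $h^i$. Following \cite{DP,T11}, a \textit{generalized portfolio} is a pair $(V_0,\mu)$, where $\mu_t$ is a linear form on a space $\mathcal D(\mu_t)$ of functions containing the $p_t\sigma^i$. It must have an \textit{approximating sequence}, that is, a sequence of simple integrands $\mu^{(n)}$, with exposures $\xi^n$, such that
\begin{itemize}
\item[(C$_1$)] $\Qb$-a.e., $\pair{\mu^{(n)}_t}{f}\to\pair{\mu_t}{f}$ for all $f\in\mathcal D(\mu_t)$;
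\item[(C$_2$)] the gains $Y^n=\int(\xi^n,d\Wb)$ converge in the semimartingale topology.
\end{itemize}
Then $\xi^n$ converges in $\ell^2$, in $\Qb$-measure, to the process $\xi$ with components $\pair{\mu_t}{p_t\sigma^i}$, and the limit of $Y^n$ is $Y=\int(\xi,d\Wb)$. The generalized portfolio \textit{hedges} $X$ if $X=V_0+Y_T$. Its \textit{risky part} is the restriction of $\mu_t$ to $C_0^\infty(]0,\infty[)$, when this is defined. If $\mu^{(n)1}$ is the part of $\mu^{(n)}$ carried by $]0,\infty[$, the \textit{bank position} of the $n$th approximation is
\begin{equation}\label{bank}
a^n_t=\bigl(V_0+Y^n_t-\pair{\mu^{(n)1}_t}{p_t}\bigr)/p_t(0).
\end{equation}
We denote by $\Lambda^n$ the total loan of the self-financed portfolio $a^n\delta_0+\mu^{(n)1}$.

\section{Main results}

As in \cite{T11}, call a utility function $U$ on $]0,\infty[$ admissible if it is $C^2$ and strictly concave, $U'$ maps onto $]0,\infty[$, and $I=(U')^{-1}$ satisfies $|I(x)|+|xI'(x)|\le C(x^q+x^{-q})$ for some $C,q>0$. The optimal wealth is $\hat X=I(y\,dQ/dP)$, with $y>0$. If $\gamma\ne0$ and $u=\gamma/\|\gamma\|$, then $\hat X=f(\Wb^u_T)$, where $\sup f=\infty$ and
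\begin{equation}\label{fclass}
f\in C^1(\R),\qquad\inf f>-\infty,\qquad f'>0,\qquad |f(x)|+f'(x)\le Ce^{C|x|}\ \text{ for some }C.
\end{equation}
The function $f=\arctan$ also satisfies \eqref{fclass}, and gives a bounded smooth claim. Our first theorem covers both kinds of claims.

\begin{theorem}\label{th1}
Let $p_0$, $\sigma$, a gauge $\Phi$ and $R>0$ be arbitrary. There are a unit vector $u\in\ell^2$ and a smooth function $\nu\ge0$, supported in $]R,\infty[$, such that the following holds for all $\gamma$ and all $X=f(\Wb^u_T)$ with $f$ as in \eqref{fclass}.
\begin{itemize}
\item[A.] $X$ is hedged by a generalized portfolio $(E[X],\mu)$ with $\pair{\mu_t}{p_t}=0$. Its risky part is the density $\alpha_t\nu p_0/p_t$, where $\alpha_t=E[f'(\Wb^u_T)\mid\FF_t]>0$. The price of the risky part is $+\infty$ at every time.
\item[B.] For every predictable process $C$ with values in $[-\infty,\infty]$, there is an approximating sequence carried by $\{0\}\cup\,]R,\infty[$ such that, a.s., $a^n_t\to C_t$ for all $t$. For every approximating sequence, $\Lambda^n\to+\infty$ in $\Qb$-measure.
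\item[C.] $\pi_\Phi(X)=\sup f$. If $\partial\log p_0$ is bounded, then also $\pi_\PP(X)=\sup f$.
\end{itemize}
\end{theorem}

We now identify all the factors for which statement C holds. For $u\in\ell^2$ let
\[
d_u(L)=\inf\Bigl\{\Bigl\|u-\sum_ic_iv(x_i)\Bigr\|:\ \sum_i|c_i|\le L\Bigr\},
\]
where the sums are finite and $x_i>0$. Define
\begin{equation}\label{GPhi}
G_\Phi=\Bigl\{u\in\ell^2:\ \int_0^\infty d_u(cL)^2\,d\log\Phi(L)<\infty\text{ for some }c>0\Bigr\}.
\end{equation}
Let $\lambda_i>0$ be the singular values of $p_0\sigma:\ell^2\to H$, and let $(\phi_i)$ be a corresponding orthonormal basis of $\ell^2$. Define
\begin{equation}\label{GP}
G_\PP=\Bigl\{u\in\ell^2:\ \sum_i(u,\phi_i)^2\,|\log\lambda_i|<\infty\Bigr\}.
\end{equation}
Both sets are linear subspaces of $\ell^2$ (see Section 4).

\begin{theorem}\label{th2}
Consider any market. Let $(\pi,G)=(\pi_\Phi,G_\Phi)$ with $\Phi$ moderate, or let $(\pi,G)=(\pi_\PP,G_\PP)$ and assume that $\partial\log p_0$ is bounded.
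\begin{itemize}
\item[A.] Let $u$ be a unit vector. If $X\in\DD$ is bounded below and measurable with respect to the path of $\Wb^u$, then
\[
\pi(X)=E[X]\quad\text{if }u\in G,\qquad\qquad\pi(X)=\esssup X\quad\text{if }u\notin G.
\]
\item[B.] Let $F\subset\ell^2$ be a finite dimensional subspace, $B$ the orthogonal projection of $\Wb$ on $F$, and $F_1$ the orthogonal complement of $F\cap G$ in $F$. For a Borel function $f$ on $F$ that is bounded below, put $\hat f(b)=\esssup_{w\in F_1}f(b+w)$, with respect to Lebesgue measure on $F_1$. If $\hat f(B_T)\in\DD$, in particular if $f$ is bounded, then
\[
\pi(f(B_T))=E[\hat f(B_T)].
\]
\item[C.] For $(\pi_\Phi,G_\Phi)$ with an arbitrary gauge, the second alternative in A remains true, and so does B for bounded Lipschitz $f$.
\item[D.] If no condition is imposed on the loan, the super-replication price of every $X\in\DD$ that is bounded below is $E[X]$. Strategies holding finitely many bonds at each time suffice.
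\end{itemize}
\end{theorem}

The negative alternative does not depend on the volatility being constant or nondegenerate.

\begin{theorem}\label{th3}
Replace $\sigma$ by any predictable process $\sigma_t$ of Hilbert--Schmidt operators from $\ell^2$ to $H$ with $\sigma^i_t(0)=0$, so that a strategy has exposure $\xi^i_t=\int\sigma^i_t\,d\varrho_t$. For every gauge $\Phi$ there is a dense $G_\delta$ set of vectors $u\in\ell^2$ such that $\pi_\Phi(f(\Wb^u_T))=\esssup f$ for all Borel functions $f$ that are bounded below.
\end{theorem}

We return to constant volatility. The last result tells exactly when the bank position of a generalized portfolio is determined. Let $C_c$ be the space of continuous functions with compact support in $]0,\infty[$.

\begin{proposition}\label{prop}
Let $J\subset\,]0,\infty[$ be nonempty, and let $(V_0,\mu)$ be a generalized portfolio with an approximating sequence carried by $\{0\}\cup J$. Assume that $\mathcal D(\mu_t)\subset p_t(\R+\sigma\ell^2)$, or that $J$ is unbounded and $\mathcal D(\mu_t)\subset p_t(\R+\sigma\ell^2+C_c)$.
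\begin{itemize}
\item[A.] If $\sigma z=1$ on $J$ for some $z\in\ell^2$, then every approximating sequence carried by $\{0\}\cup J$ satisfies $a^n_tp_t(0)\to V_0+Y_t-(z,\xi_t)$ in $\Qb$-measure.
\item[B.] Otherwise, and in particular if $J$ is unbounded, for every predictable $[-\infty,\infty]$-valued process $C$ some approximating sequence carried by $\{0\}\cup J$ satisfies, a.s., $a^n_t\to C_t$ for all $t$.
\end{itemize}
Every $X\in L^2(Q)$ is hedged by a generalized portfolio to which B applies with $J=\,]0,\infty[$.
\end{proposition}

\begin{remark}
\leavevmode
\begin{itemize}
\item[1.] Statements A and B of Theorem \ref{th1} extend the properties (P$_1$) and (P$_2$) of \cite{T11}, where the limit of the bank position is prescribed at $t=0$ only. We make no claim about uniqueness of the risky part. Statement C applies instead to all dominating portfolios. Proposition \ref{prop} shows why the constraint should bear on the total loan: the bank position alone can be changed at will.
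\item[2.] For $\Phi(L)=1+L^q$ the test \eqref{GPhi} reads $\int_1^\infty d_u(L)^2\,dL/L<\infty$, for every $q>0$. For $\Phi(L)=e^L$ it reads $\int_0^\infty d_u(L)^2\,dL<\infty$. Condition \eqref{GP} is much weaker than $\sum_i(u,\phi_i)^2\lambda_i^{-2}<\infty$, which is needed to replicate $\Wb^u_T$ in $\PP$.
\item[3.] By Theorem \ref{th2}, $\pi(\hat X)=E[\hat X]$ if $\gamma\in G$, and $\pi(\hat X)=+\infty$ otherwise, for all admissible utility functions. In the market of \cite{T11}, $p_0(x)=e^{-ax}$ and $p_0\sigma^i=k_ih_i$ with $(h_i)$ orthonormal in $H$, so $\lambda_i=|k_i|$. For odd $i$ one has there $\gamma^i=1/i$ and $|k_i|\le|(h_i,p_0)_H|=O(e^{-ai})$. The series in \eqref{GP} therefore diverges for $u=\gamma$, and $\pi_\PP(\hat X)=+\infty$.
\end{itemize}
\end{remark}

\section{Proofs}

We treat the two prices together.
\begin{itemize}
\item In \textit{case M}, $\pi=\pi_\Phi$, $\mathcal K$ is the space of finitely supported measures on $]0,\infty[$ with the total variation norm, and $S\kappa=\int v\,d\kappa$.
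\item In \textit{case P}, $\pi=\pi_\PP$, $\mathcal K=H'$, $(S\kappa,y)=\pair{\kappa}{p_0\sigma y}$ and $\Phi(L)=1+L$. Whenever $\pi_\PP$ is discussed, $\partial\log p_0$ is assumed bounded.
\end{itemize}
In both cases put
\[
N(y)=\sup_{\|\kappa\|\le1}(S\kappa,y),\qquad d_u(L)=\inf_{\|\kappa\|\le L}\|u-S\kappa\|,\qquad L_n=\Phi^{-1}(e^n),
\]
\[
G=\Bigl\{u\in\ell^2:\ \sum_nd_u(cL_n)^2<\infty\text{ for some }c>0\Bigr\}.
\]
Thus $N(y)=\|\sigma y\|_\infty$ in case M and $N(y)=\|p_0\sigma y\|_H$ in case P. The set $G$ is a linear subspace, because $d_u$ is nonincreasing, $d_{au}(|a|L)=|a|d_u(L)$ and $d_{u+u'}(L+L')\le d_u(L)+d_{u'}(L')$.

\begin{lemma}\label{prelim}
In case M, $G=G_\Phi$. In case P, $G=G_\PP$. If $\partial\log p_0$ is bounded, there is $K\in\DD$ that bounds, for all $t$, the norms of multiplication by $p_t/p_0$ and by $p_0/p_t$ on $H$.
\end{lemma}

\begin{proof}
The function $\log\Phi$ increases by $1$ on $[L_n,L_{n+1}]$ and $d_u$ is monotone. Hence the series defining $G$ converges together with the integral in \eqref{GPhi}, which settles case M.

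In case P it follows that $u\in G$ if and only if $\int_1^\infty d_u(L)^2\,dL/L<\infty$. The image of the unit ball under $S$ is $\{\sum\lambda_ia_i\phi_i:\sum a_i^2\le1\}$. Let $\|u\|=1$ and $r(L)^2=\sum_{\lambda_i<1/L}(u,\phi_i)^2$. Truncating $u$ gives $d_u(L)\le r(L)$. Projecting on the $\phi_i$ with $\lambda_i<L^{-2}$ gives $d_u(L)\ge r(L^2)-1/L$. Since
\[
\int_1^\infty r(L)^2\,\frac{dL}L=2\int_1^\infty r(L^2)^2\,\frac{dL}L=\sum_i(u,\phi_i)^2\log^+(1/\lambda_i),
\]
we obtain $G=G_\PP$.

The multipliers of $H$ form a Banach algebra, in which $H$ and $W^{1,\infty}$ are continuously embedded. By \eqref{price}, $\log(p_t/p_0)$ is a sum of three terms. The term $\log(\mathcal L_tp_0/p_0)$ is bounded in $W^{1,\infty}$, and the Lebesgue integral is bounded in $H$. The stochastic integral equals $\sigma\Wb_t+\int_0^t\mathcal L_{t-s}\partial\sigma\Wb_s\,ds$, so its norm in $H$ is at most $(1+T)\sup_s\|\sigma\Wb_s\|_{H^2}$. This supremum has all exponential moments by Fernique's theorem (cf.\ \cite{DZ}). It remains to exponentiate in the algebra.
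\end{proof}

The upper bounds rest on the following rule. The seller uses an approximate hedge, and switches to a better one each time the hedging error becomes unexpectedly large.

\begin{lemma}\label{switch}
Let $\eta,\zeta^1,\zeta^2,\dots$ be predictable $\ell^2$-valued processes such that $A_t=\int_0^t\|\eta_s\|^2ds$ is finite and $\|\zeta^n_t-\eta_t\|\le\delta_n\|\eta_t\|$, where $\delta_n>0$ and $\Delta=\sum_{n\ge1}\delta_n^2<\infty$. For every $\lambda>0$ there is a nondecreasing predictable process $n(t)$, with values in the positive integers, such that $Q(n(T)>k)\le e^{-k}$ for all $k$ and $\zeta_t=\zeta^{n(t)}_t$ satisfies
\begin{equation}\label{track}
\Bigl|\int_0^t(\zeta_s-\eta_s,d\Wb_s)\Bigr|\le\lambda A_t+\frac\Delta\lambda,\qquad 0\le t\le T.
\end{equation}
\end{lemma}

\begin{proof}
Put $\tau_0=0$. For $t\ge\tau_{n-1}$ let $M^n_t=\int_{\tau_{n-1}}^t(\zeta^n-\eta,d\Wb)$ and $A^n_t=A_t-A_{\tau_{n-1}}$. Let $\tau_n$ be the first time at which $|M^n|\ge\lambda A^n+\delta_n^2/\lambda$, with $\tau_n=\infty$ if there is none. Since $d\langle M^n\rangle\le\delta_n^2\,dA^n$, the two processes
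\[
\exp\bigl(2\lambda\delta_n^{-2}(\pm M^n-\lambda A^n)\bigr)
\]
are supermartingales starting from $1$. If $\tau_n<\infty$, one of them reaches $e^2$. Hence
\[
Q(\tau_n<\infty\mid\FF_{\tau_{n-1}})\le2e^{-2}\le e^{-1}\quad\text{on }\{\tau_{n-1}<\infty\}.
\]
Set $n(0)=1$ and $n(t)=n$ on $]\tau_{n-1},\tau_n]$. The tail estimate follows. Adding the bounds on $|M^n|$ over these intervals gives \eqref{track}.
\end{proof}

We shall use the following approximation twice. Let $(x_k)$ be dense in $]0,\infty[$, and let $\Pi_k$ be the orthogonal projection on the span of $v(x_1),\dots,v(x_k)$. Since $\sigma$ is injective, $\Pi_ky\to y$ for every $y\in\ell^2$. Choose linear maps $\rho_k$ from $\ell^2$ to the measures on $\{x_1,\dots,x_k\}$ such that
\begin{equation}\label{proj}
\int v\,d\rho_k(y)=\Pi_ky .
\end{equation}

\begin{lemma}\label{upper}
Let $F_0\subset G$ be a finite dimensional subspace and $B^0$ the projection of $\Wb$ on $F_0$. Then $\pi(X)\le E[X]$ in each of the following situations:
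\begin{itemize}
\item[(i)] we are in case M, and $X=f(B^0_T)$ with $f$ bounded and Lipschitz;
\item[(ii)] $\Phi$ is moderate, and $X\in\DD$ is bounded below and measurable with respect to the path of $B^0$.
\end{itemize}
Moreover, statement D of Theorem \ref{th2} holds.
\end{lemma}

\begin{proof}
We may assume $F_0\neq\{0\}$. Let $u_1,\dots,u_k$ be an orthonormal basis of $F_0$, and choose $c$ with $\sum_nd_{u_i}(cL_n)^2<\infty$ for all $i$. Given integers $r,n_0\ge1$, put $L'_n=L_{n_0+\lfloor n/r\rfloor}$. Choose $\kappa_n(u_i)\in\mathcal K$, of norm at most $cL'_n$, such that
\[
\|S\kappa_n(u_i)-u_i\|\le\delta_{n,i}:=d_{u_i}(cL'_n)+2^{-n_0-n}.
\]
Extend $\kappa_n$ linearly to $F_0$ and put $\delta_n^2=\sum_i\delta_{n,i}^2$. Then
\[
\|S\kappa_n(y)-y\|\le\delta_n\|y\|,\qquad\|\kappa_n(y)\|\le c\sqrt k\,L'_n\|y\|,\qquad y\in F_0.
\]
For fixed $r$, the sum $\Delta=\sum\delta_n^2$ tends to $0$ as $n_0\to\infty$.

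Given an $F_0$-valued process $\eta$, we shall apply Lemma \ref{switch} with $\zeta^n=S\kappa_n(\eta)$. Write $\bar\kappa_t=\kappa_{n(t)}(\eta_t)$ and $L^*=L'_{n(T)}\ge L_1>0$. Since $\Phi(L'_n)\le e^{n_0+n/r}$, the tail estimate for $n(T)$ gives
\begin{equation}\label{Lstar}
E[\Phi(L^*)^q]<\infty\qquad\text{for }0<q<r.
\end{equation}
Fix $\eps>0$.

\smallskip
(i) We have $Y_t=E[X\mid\FF_t]=E[X]+\int_0^t(\eta,d\Wb)$, where $\eta$ is bounded and $F_0$-valued. Take $r=2$. Choose $\lambda$, and then $n_0$, so that the right-hand side of \eqref{track} is at most $\eps$. The process $V=E[X]+\eps+\int(\zeta,d\Wb)$ lies between $Y$ and $Y+2\eps$. It is the value of the strategy $\bar\kappa_t+b_t\delta_0$, where $b_t$ is chosen to make the total mass equal to $V_t$. The loan of this strategy is at most a constant times $L^*$. By \eqref{Lstar}, $\pi(X)\le E[X]+\eps$.

\smallskip
(ii) After adding a constant we may assume $X\ge1$. For $0<\beta<1$ put $Y_t=E[X^{1+\beta}\mid\FF_t]^{1/(1+\beta)}\ge1$. By martingale representation there is an $F_0$-valued process $\eta$ such that
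\[
d\log Y_t=(\eta_t,d\Wb_t)-\tfrac12(1+\beta)\,dA_t,\qquad A_t=\int_0^t\|\eta_s\|^2ds.
\]
The process $Y^{(1+\beta)/2}\exp((1+\beta)^2A/8)$ is a positive local martingale, so $E[e^{A_T/8}]<\infty$. By Doob's inequality, $\sup_tY_t\in\DD$.

Take $\lambda=\beta/4$, and $n_0$ so large that $\sqrt\Delta\le\beta/12$ and $\Delta/\lambda\le\eps$. Then $\bigl|\|\zeta\|^2-\|\eta\|^2\bigr|\le\frac\beta4\|\eta\|^2$. Define $V$ by $V_0=e^\eps Y_0$ and $dV=V(\zeta,d\Wb)$. We have
\[
\log\frac{V_t}{Y_t}=\eps+\int_0^t(\zeta-\eta,d\Wb)+\frac12\int_0^t\bigl((1+\beta)\|\eta\|^2-\|\zeta\|^2\bigr)\,ds .
\]
The last term lies between $\frac38\beta A_t$ and $\frac58\beta A_t$. Together with \eqref{track} this gives
\[
Y_t\le V_t\le e^{2\eps+\beta A_t}Y_t .
\]
In particular $V_T\ge X$. If $\beta$ is small and $r$ is large, then $\sup_tV_t$ and $\Phi(L^*)$ have finite moments of any prescribed order. The variable $A_T$ has moments of all orders.

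In case M, $V$ is the value of the strategy $V_t\bar\kappa_t+b_t\delta_0$, with $b_t$ fixed by the total mass. Its loan satisfies $\Lambda_t\le CV_t(1+\|\eta_t\|)L^*$ for a constant $C\ge1$. As $\Phi$ is moderate,
\[
\int_0^T\Phi(\Lambda_t)\,dt\le2C^2\,\sup_tV_t^2\,(T+A_T)\,\Phi(L^*),
\]
and the right-hand side is integrable by H\"older's inequality.

In case P, $V$ is the value of the self-financed portfolio
\[
\theta_t=V_t\frac{p_0}{p_t}\,\bar\kappa_t+\frac{V_t(1-\pair{\bar\kappa_t}{p_0})}{p_t(0)}\,\delta_0 ,
\]
whose exposure is $V\zeta$. Lemma \ref{prelim} gives $\|\theta_t\|_{H'}\le CKV_t(1+\|\eta_t\|)L^*$. Hence $\int_0^T(\|\theta\|_{H'}^2+\|V\zeta\|^2)\,dt$ belongs to $L^2(Q)$, and therefore to $L^1(P)$. So $\theta\in\PP$.

In both cases $\pi(X)\le e^\eps\|X\|_{L^{1+\beta}(Q)}$. Let $\eps$ and $\beta$ tend to $0$.

\smallskip
For statement D, define $Y$ and $\eta$ as in (ii); now $\eta$ is $\ell^2$-valued. Choose any $\delta_n>0$ with $\Delta$ as small as above. Let $\zeta^n_t=\Pi_k\eta_t$, where $k=k(n,t,\omega)$ is the least index with $\|\Pi_k\eta_t-\eta_t\|\le\delta_n\|\eta_t\|$. By \eqref{proj}, the process $V$ constructed above is the value of a strategy with finite support at each time. So the price is at most $E[X]$. It is at least $E[X]$ because value processes are supermartingales.
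\end{proof}

We turn to the lower bounds. In the next two lemmas, $V=V_0+\int(\xi,d\Wb)$ is any stochastic integral that is bounded below. Call a finite sequence $y_1,\dots,y_J$ in $\ell^2$ \textit{$\eps$-cheap} if there are numbers $c_j\ge0$ with
\begin{equation}\label{cheap}
\sum_jc_j\le\eps,\qquad\sum_je^{j/2}\,\Qb\bigl(|(\xi,y_j)|>c_j\bigr)^{1/2}\le\eps .
\end{equation}
We add the displacements $y_j$ to $\Wb$ one after another, and suspend the drift whenever the portfolio would gain too much from it.

\begin{lemma}\label{girsanov}
Let $(y_j)$ be $\eps$-cheap. Let $I_1,\dots,I_J$ be consecutive subintervals of $[t_0,t_1]$, with positive lengths $h_j\ge\|y_j\|^2$, and let $\chi$ be predictable with $|\chi|\le1$. Let $O$ be the set of $(t,\omega)$ such that $t\in I_j$ and $|(\xi_t,y_j)|>c_j$ for some $j$, and put $l_j=\int_{I_j}1_O\,dt$. Define
\[
\vartheta_t=\chi_t(1-1_O)\sum_j1_{I_j}(t)\,y_j/h_j .
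\]
Let $Q'$, with expectation $E'$, be the Girsanov measure under which $W'=\Wb-\int\vartheta\,dt$ is a cylindrical Brownian motion. Then
\[
E'[1_DV_{t_1}]\le E[1_DV_{t_0}]+\eps\quad\text{for }D\in\FF_{t_0},\qquad\qquad\sum_jh_j^{-1/2}E'[l_j]\le\eps .
\]
\end{lemma}

\begin{proof}
We have $\int_0^T|(\xi,\vartheta)|\,dt\le\sum c_j\le\eps$. So the $Q'$-local martingale $V-\int(\xi,\vartheta)\,dt$ is bounded below, and is a supermartingale. Since $Q'=Q$ on $\FF_{t_0}$, the first inequality follows.

Each interval contributes at most $1$ to $\int\|\vartheta\|^2dt$. Hence the density $Z_j$ of $Q'$ at the right end of $I_j$ satisfies $E[Z_j^2]\le e^j$. Using $l_j\le h_j$, we get
\[
E'[l_j]=E[Z_jl_j]\le e^{j/2}\bigl(h_jE[l_j]\bigr)^{1/2}\le h_j^{1/2}e^{j/2}\,\Qb\bigl(|(\xi,y_j)|>c_j\bigr)^{1/2}.
\]
The second inequality now follows from \eqref{cheap}.
\end{proof}

\begin{lemma}\label{shift}
Let $F_1\subset F$ be finite dimensional subspaces of $\ell^2$, let $\Pi$ be the orthogonal projection on $F$, and put $B=\Pi\Wb$. Let $f$ be a bounded Borel function on $F$ with $V_T\ge f(B_T)$. Suppose that for all $w\in F_1$ and $\eps>0$ there is an $\eps$-cheap sequence with
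\[
\sum_j\|y_j\|^2\le\eps,\qquad\Bigl\|\sum_j\Pi y_j-w\Bigr\|\le\eps .
\]
Then $V_0\ge E[\esssup_{w\in F_1}f(B_T+w)]$.
\end{lemma}

\begin{proof}
Fix $w\in F_1$, $t_0<t_1<T$ and $D\in\FF_{t_0}$. The function $g(b)=E[f(b+B_T-B_{t_1})]$ is Lipschitz, with some constant $C$. Since $V$ is a supermartingale, $V_{t_1}\ge g(B_{t_1})$.

For $2\eps<t_1-t_0$, apply Lemma \ref{girsanov} with $\chi=1$ and $h_j=\|y_j\|^2+\eps/J$. We have $\|\int\vartheta\,dt-\sum y_j\|\le\sum h_j^{-1/2}l_j$, so $E'\|\Pi\int\vartheta\,dt-w\|\le2\eps$. Moreover,
\[
B_{t_1}=B_{t_0}+\Pi(W'_{t_1}-W'_{t_0})+\Pi\int\vartheta\,dt .
\]
The pair $(1_D,\,B_{t_0}+\Pi(W'_{t_1}-W'_{t_0}))$ has the same law under $Q'$ as $(1_D,B_{t_1})$ has under $Q$. Therefore
\[
E[1_DV_{t_0}]+\eps\ge E'[1_Dg(B_{t_1})]\ge E[1_Dg(B_{t_1}+w)]-2C\eps=E[1_Df(B_T+w)]-2C\eps .
\]
Letting $\eps\to0$ gives $V_{t_0}\ge E[f(B_T+w)\mid\FF_{t_0}]$. Letting $t_0\uparrow T$ gives $V_T\ge f(B_T+w)$ a.s. This holds for each $w\in F_1$. By Fubini's theorem it holds a.s.\ for almost every $w$, and we conclude with $V_0\ge E[V_T]$.
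\end{proof}

The next lemma is where the divergence in the integral test is used.

\begin{lemma}\label{dual}
Let $u\notin G$, let $c>0$ and $n_0\ge1$, and put $\bar L_j=L_{n_0+2j}/c$. For all $a,h,\eps>0$ there are finitely many $y_j\in\ell^2$ and $h_j>0$ such that
\[
\sum_jh_j=h,\qquad\|y_j\|^2\le h_j,\qquad(u,y_j)=ah_j/h,\qquad\sum_j\bar L_jN(y_j)\le\eps .
\]
\end{lemma}

\begin{proof}
Put $R_j=a\bar L_j/\eps$. Since $u\notin G$ and $d_u$ is nonincreasing, $\sum_jd_u(R_j)^2=\infty$ and all terms are positive. Consider the closure of the convex set $\{S\kappa:\|\kappa\|\le R_j\}$, and let $z_j$ be the unit vector pointing to $u$ from the nearest point of this closure. Then
\[
b_j:=(u,z_j)=d_u(R_j)+R_jN(z_j).
\]
Choose $J$ with $\Sigma:=\sum_{j\le J}b_j^2\ge a^2/h$. For $j\le J$ set $h_j=hb_j^2/\Sigma$ and $y_j=ab_jz_j/\Sigma$. The first three properties are immediate. The last one follows from $\bar L_jN(y_j)\le(\eps/a)(u,y_j)$.
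\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Statement D was proved in Lemma \ref{upper}. That lemma also gives the upper bounds in A, B and C. Indeed, $\hat f(B_T)$ dominates $f(B_T)$ a.s.\ and depends only on the projection of $\Wb_T$ on $F_0=F\cap G$, and $\hat f$ is bounded and Lipschitz if $f$ is. The bound $\pi(X)\le\esssup X$ is obtained by holding the bank account.

For the lower bounds we allow any gauge. By monotone convergence we may replace the claim by its minimum with a constant, so we assume that it is bounded. Consider a portfolio that dominates it and is allowed in the definition of $\pi$. We may suppose that $V$ is bounded below and that, for some process $\Gamma$ and some $c>0$,
\begin{equation}\label{H}
|(\xi_t,y)|\le\Gamma_tN(y)\quad\text{for all }y,\qquad M:=\int\Phi(c\Gamma)\,d\Qb<\infty .
\end{equation}
In case M, stop $V$ as soon as it is at least the supremum of the claim. The stopped process is bounded and still dominates the claim, and we can take $\Gamma=\mathrm{const}+2\Lambda$. In case P, take $\Gamma_t=K\|\theta_t\|_{H'}$. Since $dQ/dP$ has all moments, the Cauchy--Schwarz inequality gives $M<\infty$ and $E[(\int\|\xi\|^2dt)^{1/2}]<\infty$. So $V$ is a martingale, and is bounded below.

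In particular $V_0$ is at least the expectation of the claim, which completes A for $u\in G$.

Given $\eps>0$, choose $n_0\geq 1$ with $M^{1/2}e^{-n_0/2}\sum_{j\ge1}e^{-j/2}\le\eps$, and put $\bar L_j=L_{n_0+2j}/c$. By Markov's inequality, $\Qb(\Gamma>\bar L_j)\le Me^{-n_0-2j}$. Taking $c_j=\bar L_jN(y_j)$ in \eqref{cheap}, we see that
\begin{equation}\label{suff}
\sum_j\bar L_jN(y_j)\le\eps\quad\Longrightarrow\quad(y_j)\text{ is $\eps$-cheap}.
\end{equation}

\smallskip
\textit{Lower bound in B.} Let $\mathcal R$ be the set of sums $\sum\Pi y_j$, over all finite sequences with $\sum\|y_j\|^2\le\eps$ and $\sum\bar L_jN(y_j)\le\eps$. It is a convex subset of $F$ containing $0$. Suppose that some $w\in F_1$ is not in its closure. Then there is $u\in F$ with
\[
0\le\sup_{b\in\mathcal R}(u,b)<(u,w)=:a .
\]
Since $w$ is orthogonal to $F\cap G$, we have $u\notin G$. Lemma \ref{dual}, with $h=\eps$, then provides $b\in\mathcal R$ with $(u,b)=a$, a contradiction. So $F_1$ lies in the closure of $\mathcal R$. By \eqref{suff}, Lemma \ref{shift} applies, and it gives $V_0\ge E[\hat f(B_T)]$.

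\smallskip
\textit{Lower bound in A for $u\notin G$.} Let $b>0$, and let $\chi$ be predictable for the filtration of $\Wb^u$, with $|\chi|\le1$. Apply Lemma \ref{dual} with $h=T$ and $a=bT$. Then apply Lemma \ref{girsanov} on $[0,T]$, which \eqref{suff} allows. We obtain $E'[X]\le V_0+\eps$, and under $Q'$ the process $\Wb^u$ has drift $b\chi(1-1_O)$.

Let $Q''$ be obtained from $Q'$ by adding the further drift $b\chi1_Ou$ to $\Wb$. The relative entropy of $Q'$ with respect to $Q''$ is at most $\frac12b^2\sum E'[l_j]\le\frac12b^2\sqrt T\eps$. Under $Q''$ the drift of $\Wb^u$ is $b\chi$, which is a bounded functional of its own path. By Girsanov's theorem, the expectation of $X$ under $Q''$ is therefore $E[Z^{b\chi}X]$, where
\[
Z^{b\chi}=\exp\Bigl(\int_0^Tb\chi\,d\Wb^u-\frac12\int_0^Tb^2\chi^2\,dt\Bigr).
\]
Pinsker's inequality and $\eps\to0$ now give $V_0\ge E[Z^{b\chi}X]$.

Every strictly positive probability density that is measurable with respect to the path of $\Wb^u$ is a stochastic exponential of this type, with a possibly unbounded integrand. Truncating the integrand gives densities $Z^{b\chi}$ that converge to it in probability, hence in $L^1$ by Scheff\'e's lemma. Taking the supremum over all such densities yields $V_0\ge\esssup X$.
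\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Put $R_k=kL_{16^k}$. For each $(t,\omega)$, $\|\sigma^i_t\|_\infty\to0$ as $i\to\infty$. So there is $i_k$ such that
\[
\Qb\bigl(\|\sigma^i\|_\infty>4^{-k}/R_k\bigr)\le\exp(-16^k)\qquad\text{for all }i\ge i_k .
\]
Let $U_k$ be the open set of $u\in\ell^2$ such that $|u^i|>2^{-k}$ for some $i\ge i_k$. Each union $\bigcup_{k\ge m}U_k$ is dense. Hence the vectors that belong to infinitely many $U_k$ form a dense $G_\delta$. Fix such a vector $u$.

As before, we may assume that $f$ is bounded and that a dominating strategy satisfies $|\xi^i_t|\le\Gamma_t\|\sigma^i_t\|_\infty$, with $M=\int\Phi(c\Gamma)\,d\Qb<\infty$. Take $k\ge1/c$ with $u\in U_k$, and a corresponding index $i$. Then
\[
\Qb(|\xi^i|>4^{-k})\le(M+1)\exp(-16^k).
\]
Let $a\in\R$ and $J=8^k$. For $j\le J$, let $y_j$ be $a/(Ju^i)$ times the $i$th basis vector of $\ell^2$, and let $c_j=|a|2^{-k}/J$. Then
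\[
\sum_j(u,y_j)=a,\qquad\sum_j\|y_j\|^2\le a^22^{-k},\qquad\sum_jc_j=|a|2^{-k}.
\]
Since $|(\xi,y_j)|>c_j$ implies $|\xi^i|>4^{-k}$, the second sum in \eqref{cheap} is at most $(M+1)^{1/2}Je^{J/2}\exp(-16^k/2)$. This tends to $0$ as $k\to\infty$. Lemma \ref{shift}, with $F_1=F=\R u$, gives $V_0\ge\esssup f$. The opposite inequality is obtained by holding the bank account.
\end{proof}

In the remaining proofs, coefficients are made bounded by a \textit{cut-off}. If $\varphi^n$ are predictable processes with a.s.\ bounded paths, choose constants $k_n$ with $Q(\sup_t|\varphi^n_t|>k_n)\le2^{-n}$, and multiply by the indicator of $\{|\varphi^n|\le k_n\}$. By the Borel--Cantelli lemma, a.s.\ this indicator equals $1$ on all of $[0,T]$ for large $n$. Unless stated otherwise, $S$ is now the operator of case M. For a finitely supported measure $\kappa$ on $]0,\infty[$ with total mass $m$, we write $\kappa^\circ=\kappa-m\delta_0$.

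\begin{proof}[Proof of Proposition \ref{prop}]
In the situation of A, $\pair{\mu^{(n)1}_t}{p_t}=\pair{\mu^{(n)}_t}{p_t\sigma z}=(\xi^n_t,z)$. The assertion follows from \eqref{bank} and (C$_2$).

In the situation of B, there are finitely supported measures $\kappa$ on $J$ of total mass $1$ with $\|S\kappa\|$ arbitrarily small. Otherwise the total mass would be a bounded linear function of $S\kappa$, and the Riesz theorem would give $z$ with $\sigma z=1$ on $J$. If $J$ is unbounded, we take Dirac measures at distant points, using that $v$ vanishes at infinity.

Start from an approximating sequence $\mu^{(n)}$ carried by $\{0\}\cup J$. Let $C^n$ be $C$ truncated at $\pm n$, and put $b^n_t=(a^n_t-C^n_t)p_t(0)$. Cut off $b^n$ at a level $k_n$. Choose $\kappa_n$ of mass $1$ on $J$ with $k_n\|S\kappa_n\|\le2^{-n}$, of the form $\delta_{x_n}$ with $x_n\ge n$ if $J$ is unbounded. Then cut off $1/p_t$ on the support of $\kappa_n^\circ$. If $1_n$ denotes the product of the two indicators, then
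\[
\tilde\mu^{(n)}_t=\mu^{(n)}_t+1_n\,b^n_t\,\kappa_n^\circ/p_t
\]
is a simple integrand.

The added term vanishes on $p_t$, and is at most $2^{-n}\|z\|$ in absolute value on $p_t\sigma z$. If $J$ is unbounded, it also vanishes on each element of $p_tC_c$ for large $n$. So (C$_1$) is preserved. The gain $R^n$ of the added term satisfies $E[(R^n_T)^2]\le T4^{-n}$. So (C$_2$) is preserved, and $R^n\to0$ uniformly in $t$, a.s. By \eqref{bank}, a.s.\ for large $n$ the new bank position is $C^n_t+R^n_t/p_t(0)$ for all $t$. It converges to $C_t$.

Finally, let $X=E[X]+\int_0^T(\xi,d\Wb)\in L^2(Q)$. Define $\mu_t$ on $p_t(\R+\sigma\ell^2)$ by $\pair{\mu_t}{p_t(a+\sigma z)}=(\xi_t,z)$. This is unambiguous, because $\sigma$ is injective and $(\sigma z)(0)=0$. With $\rho_n$ as in \eqref{proj}, consider the integrands $1_{\{\|\xi_t\|\le n\}}\rho_n(\xi_t)^\circ/p_t$, with a cut-off of $1/p_t$. They satisfy (C$_1$), and they satisfy (C$_2$) by dominated convergence.
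\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Choose nonzero smooth functions $\psi_j\ge0$ with support in $]R+j,R+j+1[$. The vectors $g_j=\int v\psi_jp_0\,dx$ are nonzero, since the $\sigma^i$ span a dense subspace of $\{f\in H:f(0)=0\}$. Normalize $\psi_j$ so that $\|g_j\|=1$. As $v$ vanishes at infinity, $\int\psi_jp_0\,dx\to\infty$. As each $\sigma^i$ has compact support, $g_j\to0$ weakly. By compactness of $\sigma$, $N(g_j)\to0$ in both cases M and P. After passing to a subsequence, we have in both cases
\[
\int\psi_jp_0\,dx\ge2^j,\qquad|(g_i,g_j)|\le4^{-j}\ \ (i<j),\qquad jL_{16^j}N(g_j)\le2^{-j-2}.
\]
Put $g=\sum_{j\ge1}2^{-j}g_j$. Then $(g,g_j)\ge2^{-j}-4^{-j}\ge2^{-j-1}$, and therefore
\[
d_g(jL_{16^j})\ge(g,g_j)-jL_{16^j}N(g_j)\ge2^{-j-2}.
\]
For any $c>0$ and $j\ge c$, it follows that $\sum_{n\le16^j}d_g(cL_n)^2\ge4^{j-2}$. So $g$ belongs neither to $G_\Phi$ nor to $G_\PP$. Define
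\[
u=g/\|g\|,\qquad\nu=\|g\|^{-1}\sum_j2^{-j}\psi_j .
\]
Statement C now follows from Theorem \ref{th2}.

To prove A, let $r_n$ be the right end of the support of $\psi_n$. Then $\int_0^{r_n}v\nu p_0\,dx\to u$, while $\int_0^\infty\nu p_0\,dx=\infty$. Define $\mu_t$ on $p_t(\R+\sigma\ell^2+C_c)$ by
\[
\pair{\mu_t}{p_t(a+h)}=\alpha_t\lim_{n\to\infty}\int_0^{r_n}h\nu p_0\,dx,\qquad a\in\R,\quad h\in\sigma\ell^2+C_c .
\]
Its exposure is $\alpha_tu$, and It\^o's formula gives $X=E[X]+\int_0^T\alpha_t\,d\Wb^u_t$. Its risky part is $\alpha_t\nu p_0/p_t$, whose price is $\alpha_t\int\nu p_0\,dx=+\infty$.

It remains to find an approximating sequence. Partition $]R,r_n]$ into intervals of length at most $1/n$, and let $\kappa_n$ be obtained by concentrating the mass of $\nu p_0\,dx$ on each interval at one of its points. If the partitions are fine enough, then $S\kappa_n\to u$. Also $\int h\,d\kappa_n\to\int h\nu p_0\,dx$ for $h\in C_c$. The integrands $\alpha_t\kappa_n^\circ/p_t$, with a cut-off of $\alpha_t$ and $1/p_t$, thus satisfy (C$_1$). They satisfy (C$_2$) by dominated convergence. This proves A.

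The first assertion of B follows from Proposition \ref{prop} with $J=\,]R,\infty[$. For the second, take any approximating sequence. The gross value of its $n$th portfolio is $\Gamma^n=E[X]+Y^n+2\Lambda^n$. With $d_u$ as in case M,
\[
\|\xi^n_t-\alpha_tu\|\ge\alpha_t\,d_u(\Gamma^n_t/\alpha_t).
\]
The left-hand side tends to $0$ in $\Qb$-measure. Since $u\notin G_\Phi$, the nonincreasing function $d_u$ is strictly positive. Hence $\Gamma^n\to\infty$ in $\Qb$-measure. As $Y^n$ converges, $\Lambda^n\to\infty$ in $\Qb$-measure.
\end{proof}

\end{document}
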